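\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\Ric}{{\cal R}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Var}{\mathop{\rm Var}}

\title{Gluonic fields of a static particle at finite $N$:\\ optimal bounds on the D3-brane formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-point function of $\Tr[F^2+\dots]$ around a static half-BPS particle in the $k$-symmetric representation of ${\cal N}=4$ SYM, without taking any limit. Starting from the localization formula for $U(N)$, we prove that its ratio to the probe D3-brane prediction lies strictly between $I_2(\sqrt\lambda)/I_1(\sqrt\lambda)$ and $1$, for all $N$, $k$ and $\lambda$. Both bounds are optimal at every $\lambda$. The brane formula thus has relative error below $3/(2\sqrt\lambda)$ for all $k$ and $N$, with at most $1/N$ added for $SU(N)$. We also bound the difference between the symmetric and the $k$-wound probes by an explicit exponential, and show that one D3-brane per row gives an upper bound for any Young diagram.
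\end{abstract}

\section{Introduction and conclusions}

Heavy external particles are among the simplest probes of a strongly coupled gauge theory. In the AdS/CFT correspondence they are described by strings or, for large representations, by D-branes \cite{DF,GP}. A classical D-brane captures an infinite series of $1/N$ corrections, but the computation does not say how far its answer is from the exact one.

Consider a static half-BPS particle of ${\cal N}=4$ SYM in a representation $R$. Its fields are measured by the operator dual to the dilaton,
$$
{\cal O}_{F^2}=\frac{1}{2g_{YM}^2}\Tr\left(F^2+\dots\right),\qquad
\av{{\cal O}_{F^2}(\vec x)}_R=\frac{f_R(\lambda,N)}{|\vec x|^4},
$$
and $f_R$ plays the role of a squared effective charge. For the $k$-symmetric representation $S_k$, Fiol, Garolera and Lewkowycz \cite{FGL1} obtained from a probe D3-brane
\begin{equation}
f_{D3}(k)=\frac{k\sqrt\lambda}{16\pi^2}\sqrt{1+\kappa^2},\qquad \kappa=\frac{k\sqrt\lambda}{4N}.
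\label{d3}
\end{equation}
Their derivation needs large $N$ and $\lambda$. It also needs $k$ large enough for the brane to be weakly curved, and small enough to neglect backreaction. They asked whether the true range of validity is wider.

The question can now be posed in the gauge theory. The effective charge is determined by the vev of the circular Wilson loop \cite{FGL2,CHMS,FGT}, which localizes to a Gaussian matrix integral \cite{ESZ,DG,Pestun}:
\begin{equation}
f_R=\frac{1}{8\pi^2}\,\lambda\partial_\lambda\log W_R,\qquad
W_R=\frac{\av{\Tr_R e^X}_0}{\dim R}.
\label{loc}
\end{equation}
Here $\av{\cdot}_0$ is the average over Hermitian $N\times N$ matrices with weight $e^{-\frac{2N}{\lambda}\Tr X^2}$. The gauge group is $U(N)$, and we return to $SU(N)$ below. Equation (\ref{loc}) is the only field theory input of this note. For the fundamental representation it gives \cite{DG}
\begin{equation}
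W_\Box(\lambda,N)=\frac1N L^1_{N-1}\Big(-\frac{\lambda}{4N}\Big)e^{\frac{\lambda}{8N}}
=e^{-\frac{\lambda}{8N}}\,{}_1F_1\Big(1+N;2;\frac{\lambda}{4N}\Big).
\label{fund}
\end{equation}
We use the last expression to define $W_\Box$ and $f_\Box$ for any real $N>0$. It was observed in \cite{FGL2} that $f_\Box$ reproduces (\ref{d3}) with $k=1$ when $N\to\infty$ at fixed $\kappa$.

For $k>1$ two kinds of results are available. At finite $N$, Fiol and Torrents \cite{FT} wrote $W_R$ as a sum over the partitions of $k$ (see also \cite{Morozov}), which is exact but hard to analyze as $k$ grows. At large $N$ with $k/N$ fixed, the leading term was found by Hartnoll and Kumar \cite{HK}, and corrections were computed by Yamaguchi \cite{Yam}, by Chen-Lin \cite{CL}, and most recently by Chen, Mishnyakov and Zarembo \cite{CMZ}, who set up a systematic $1/N$ expansion. These expansions hold in a particular scaling limit. We know of no earlier estimate of the error of (\ref{d3}) that is uniform in $N$ and $k$.

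In this note we find the optimal such estimate. Our basic result is that, for all integers $N,k\ge1$ and all $\lambda>0$, the symmetric probe is trapped between two values of the fundamental function,
\begin{equation}
k\,f_\Box(\lambda,N/k)\;\le\; f_{S_k}(\lambda,N)\;\le\; f_\Box(k^2\lambda,N).
\label{sandwich}
\end{equation}
The right side is the value for the $k$-wound loop $\Tr e^{kX}$. The two sides correspond to the same value of $\kappa$, and both are close to (\ref{d3}). More precisely, we will show that
\begin{equation}
\boxed{\;\frac{I_2(\sqrt\lambda)}{I_1(\sqrt\lambda)}\;<\;\frac{f_{S_k}(\lambda,N)}{f_{D3}(k)}\;<\;1\;}
\label{main}
\end{equation}
where $I_1,I_2$ are modified Bessel functions, and that
\begin{equation}
0<1-\frac{f_{S_k}(\lambda,N)}{f_{D3}(k)}<\frac{3+4\kappa^2}{2\sqrt\lambda\,(1+\kappa^2)^{3/2}}\le\frac{3}{2\sqrt\lambda}.
\label{error}
\end{equation}
At each $\lambda$, the bounds in (\ref{main}) are the infimum and the supremum of the ratio over $N$ and $k$. The lower one is approached for $k=1$ and $N\to\infty$. By (\ref{error}), the upper one is approached for $k\to\infty$ at any fixed $N$.

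This answers the question of \cite{FGL1} for this observable: large $\lambda$ alone guarantees the validity of (\ref{d3}), with no condition on $k$ or $N$. The worst case is a single quark in the planar theory. The Bremsstrahlung function is $B=4f$ \cite{FGL2,CHMS}, so it obeys the same bounds. Integrating (\ref{sandwich}) also gives $W_\Box(\lambda,N/k)^k\le W_{S_k}\le W_\Box(k^2\lambda,N)$.

Our second result is that the upper bound in (\ref{sandwich}) is exponentially accurate when the brane is large in string units. Again for all $N$, $k$ and $\lambda$,
\begin{equation}
0\le f_\Box(k^2\lambda,N)-f_{S_k}(\lambda,N)\le\frac{5k}{8\pi^2}\,e^{-\delta/10},\qquad
\delta=\sqrt\lambda\left(\sqrt{1+\kappa^2}-1\right).
\label{expo}
\end{equation}
For instance, if $N\to\infty$ at fixed $\kappa$ and $g_{YM}$, the $k$-wound loop reproduces $f_{S_k}$ to every order in $1/N$. The scale $\delta$ was identified in \cite{Yam}, by a planar computation, as the action of an open string ending on the brane. What is new in (\ref{expo}) is a bound on the whole difference at finite $N$.

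Third, for any Young diagram $R$ with rows of lengths $k_1,k_2,\dots$, and for all $N$ and $\lambda$,
\begin{equation}
f_R(\lambda,N)<\sum_i f_{D3}(k_i).
\label{rows}
\end{equation}
So the description with one D3-brane per row \cite{GP} always overestimates the charge if the branes are treated as independent probes.

For $SU(N)$ we remove the trace of $X$, which is an independent Gaussian variable. For a diagram with $k$ boxes this multiplies $W_R$ by $e^{-2\kappa^2}$, so $f_R^{SU(N)}=f_R-\kappa^2/4\pi^2$ exactly. All the results above carry over with this shift. Since the shift is less than $f_{D3}(k)/N$, we have in particular
$$
1-\frac{3}{2\sqrt\lambda}-\frac1N<\frac{f_{S_k}^{SU(N)}}{f_{D3}(k)}<1 .
$$

Some questions remain open. For diagrams with several rows we have no lower bound to match (\ref{rows}). We have not tried to optimize the exponent in (\ref{expo}), and \cite{Yam} suggests that at large $k$ the true decay is $e^{-\delta}$. It would also be interesting to find a bulk explanation of the lower bound in (\ref{sandwich}), which describes $k$ independent strings with the string coupling multiplied by $k$.

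\section{The computation}

The function $f_\Box$ solves a Riccati equation in $\lambda$. We will show that $f_{S_k}$ satisfies two Riccati inequalities, and integrate them to get (\ref{sandwich})--(\ref{error}). After that we prove (\ref{expo}) and (\ref{rows}).

Write $q=8\pi^2f$ for each of the functions above, and define
$$
g=\frac{\lambda}{4N},\qquad a(t)=\sqrt{\lambda+g^2t^2},\qquad A=\frac{a(k)}{2}=\frac{\sqrt\lambda}{2}\sqrt{1+\kappa^2},
$$
so that $q_{D3}(k)=kA$. Derivatives in $\lambda$ are taken at fixed $N$ and $k$. Let
$$
\Ric[q]=\lambda\partial_\lambda q+q^2+q .
$$
By Kummer's equation, (\ref{fund}) satisfies $g\,\partial_g^2W_\Box+2\partial_gW_\Box=(N+g/4)W_\Box$ for any real $N>0$. Equivalently, $\Ric[q_\Box(\lambda,N)]=\lambda/4+\lambda^2/64N^2$. Hence
\begin{equation}
\Ric[q_\Box(k^2\lambda,N)]=k^2A^2,\qquad \Ric[q_\Box(\lambda,N/k)]=A^2 .
\label{riceq}
\end{equation}
The inequalities we want are
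\begin{equation}
\Ric[q_{S_k}]\le k^2A^2,\qquad \Ric[q_{S_k}/k]\ge A^2 .
\label{ricineq}
\end{equation}

\medskip
We first express their left sides as moments. Let $x_1,\dots,x_N$ be the eigenvalues of $X$, and $x_{ij}=x_i-x_j$. For a diagram with $k$ boxes, $\Tr_Re^X=\sum_nK_ne^{n\cdot x}$, where the $n_i$ are non-negative integers with sum $k$, and $K_n\ge0$ are the weight multiplicities. For $S_k$ all $K_n$ equal one, so $n_i$ are the occupation numbers of $k$ free bosons \cite{HK}. Set
$$
\rho_n(x)=\prod_{i<j}x_{ij}^2\;e^{-\frac{1}{2g}\sum_ix_i^2+n\cdot x},\qquad H=n\cdot x .
$$
We denote by $\av{\cdot}_n$ the normalized average over $x\in\mathbb R^N$ with weight $\rho_n$, and by $\av{\cdot}$ the joint average over $x$ and $n$ with weight $K_n\rho_n$. Rescaling $x$ by $\sqrt g$ and differentiating gives
$$
2q_R=\av H,\qquad 4\lambda\partial_\lambda q_R=\av H+\Var H ,
$$
and therefore
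\begin{equation}
4\Ric[q_R]=\av{H^2+3H},\qquad
4k\,\Ric[q_R/k]=\Var H+\frac{\av H^2}{k}+3\av H .
\label{moments}
\end{equation}

Next we derive two Schwinger--Dyson identities. Let $U_i$, $T_i$ and $V_i$ be the sums over $j\ne i$ of $x_{ij}^{-1}$, $x_{ij}^{-2}$ and $x_{ij}^{-3}$. Then $\partial_i\rho_n=(n_i-x_i/g+2U_i)\rho_n$. Symmetrizing the double sums with $x_{ij}^{-1}-x_{il}^{-1}=x_{jl}/(x_{ij}x_{il})$, one finds
$$
2\sum_{j\ne i}\frac{U_j}{x_{ij}}=U_i^2-3T_i,\qquad
2\sum_{j\ne i}\frac{U_j}{x_{ij}^2}=2U_iT_i-4V_i .
$$
These relations and $x_j=x_i-x_{ij}$ give, for each $i$,
\begin{align*}
(\partial_i^2-2n_i\partial_i)\rho_n-4\sum_{j\ne i}\partial_j\frac{\rho_n}{x_{ij}}
&=\Big(\frac{x_i^2}{g^2}-n_i^2-\frac{4N-3}{g}+6T_i-4\sum_{j\ne i}\frac{n_j}{x_{ij}}\Big)\rho_n,\\
\sum_{j\ne i}(\partial_i-\partial_j)\frac{\rho_n}{x_{ij}^2}
&=\Big(\sum_{j\ne i}\frac{n_i-n_j}{x_{ij}^2}-\frac{U_i}{g}\Big)\rho_n .
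\end{align*}
The functions differentiated on the left are polynomials times a Gaussian, because $\rho_n$ has a double zero at $x_{ij}=0$. The left sides therefore integrate to zero. Using also $\int\partial_i\rho_n=0$ to eliminate $U_i$, we obtain
\begin{align}
\av{x_i^2}_n&=a(n_i)^2-3g+g^2\sum_{j\ne i}\Av{\frac{4n_j}{x_{ij}}-\frac{6}{x_{ij}^2}}_n,\label{sd1}\\
\av{x_i}_n&=gn_i+2g^2\sum_{j\ne i}\Av{\frac{n_i-n_j}{x_{ij}^2}}_n .\label{sd2}
\end{align}
Multiply by $n_i$, sum over $i$ and average over $n$. The terms $n_in_j/x_{ij}$ cancel by antisymmetry, leaving
\begin{align}
\Av{\sum_in_ix_i^2}&=(\lambda-3g)k+g^2\Av{\sum_in_i^3-6\sum_{i<j}\frac{n_i+n_j}{x_{ij}^2}},\label{s1}\\
\av H&=g\Av{\sum_in_i^2}+2g^2\Av{\sum_{i<j}\frac{(n_i-n_j)^2}{x_{ij}^2}}.\label{s2}
\end{align}

The first inequality in (\ref{ricineq}) now follows. By Cauchy--Schwarz, $H^2\le k\sum_in_ix_i^2$, so
$$
4\Ric[q_R]\le\lambda k^2+\Av{3g\Big(\sum_in_i^2-k^2\Big)+g^2k\sum_in_i^3
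+6g^2\sum_{i<j}\frac{(n_i-n_j)^2-k(n_i+n_j)}{x_{ij}^2}} .
$$
Since $\sum_i n_i^2\le k^2$, $\sum_i n_i^3\le k^3$ and $(n_i-n_j)^2\le k(n_i+n_j)$, this is at most $\lambda k^2+g^2k^4=4k^2A^2$.

\medskip
The second inequality uses Bose statistics, so we now take $R=S_k$. With $y_i=e^{x_i}$, the character is
\begin{equation}
h_k(y)=\sum_{n}\prod_iy_i^{n_i}=\frac{1}{k!}\int_{t_i>0}d^Nt\;e^{-\sum_it_i}\,(t\cdot y)^k .
\label{coherent}
\end{equation}
We may thus add $t$ to our random variables. Given $x$ and $t$, each of $k$ labelled particles independently occupies level $i$ with probability $\pi_i=t_iy_i/(t\cdot y)$, and $n_i$ counts the particles in that level.

Let $Y_r$ be the eigenvalue occupied by particle $r$, so that $H=\sum_rY_r$. The $Y_r$ are conditionally independent and identically distributed. The covariance of two of them is then the variance of their common conditional mean, which is non-negative. Hence
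$$
\Var H\ge k\Var Y_1=\Av{\sum_in_ix_i^2}-\frac{\av H^2}{k}.
$$
Insert this in (\ref{moments}), and use (\ref{s1}), (\ref{s2}) and $\sum_i n_i^2\ge k$. The result is
\begin{equation}
4k\,\Ric[q_{S_k}/k]\ge\lambda k+g^2\Av{\sum_in_i^3+6\sum_{i<j}\frac{Q_{ij}}{x_{ij}^2}},
\qquad Q_{ij}=(n_i-n_j)^2-n_i-n_j .
\label{almost}
\end{equation}
Let $[\cdot]_x$ denote the average over $n$ at fixed, distinct $x_i$, with weight $\prod_iy_i^{n_i}/h_k$. We claim that for every such $x$
\begin{equation}
k^3-\Big[\sum_in_i^3\Big]_x\le6\sum_{i<j}\frac{[Q_{ij}]_x}{x_{ij}^2}.
\label{key}
\end{equation}
This is the key step. It makes the right side of (\ref{almost}) at least $\lambda k+g^2k^3=4kA^2$, as required.

To prove (\ref{key}), start from
\begin{equation}
k^3-\sum_in_i^3=3\sum_{i<j}n_in_j(n_i+n_j)+6\sum_{i<j<l}n_in_jn_l .
\label{cube}
\end{equation}
We will bound the three-level terms by two-level ones. Write $y_{ij}=y_i-y_j$. For distinct $i,j,l$,
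\begin{equation}
\sum_{\rm cyclic}\frac{y_i^2}{y_{ij}y_{il}}\,[n_jn_l]_x=-[n_in_jn_l]_x .
\label{triple}
\end{equation}
To see this, multiply by $z^kh_k$ and sum over $k$, with $z>0$ small. In this grand canonical ensemble the $n_i$ are independent, with means $p_i=zy_i/(1-zy_i)$. After dividing by $p_ip_jp_l\sum_kz^kh_k$, the identity reads $\sum_{\rm cyclic}(y_i/z-y_i^2)/(y_{ij}y_{il})=-1$. This holds because the left side is the second divided difference of $y/z-y^2$. Comparing powers of $z$ gives (\ref{triple}).

By (\ref{coherent}), the matrix $[n_jn_l-\delta_{jl}n_j]_x$ is $k(k-1)$ times an average of $\pi_j\pi_l$, so it is positive semidefinite. Evaluate it on the vector with components $v_j=y_i/y_{ij}$ for $j\ne i$ and $v_i=0$, and sum over $i$. The off-diagonal terms combine as in (\ref{triple}), and we get
$$
2\sum_{i<j<l}[n_in_jn_l]_x\le\sum_{i\ne j}\frac{y_i^2}{y_{ij}^2}\,[n_j(n_j-1)]_x .
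$$
For a given pair $i<j$ put $w=y_i/y_j$ and $\sigma_{ij}=w+w^{-1}-2=4\sinh^2(x_{ij}/2)$. Then (\ref{cube}) gives
\begin{equation}
k^3-\Big[\sum_in_i^3\Big]_x\le3\sum_{i<j}\frac{[P_{ij}]_x}{\sigma_{ij}},
\label{pairs}
\end{equation}
where, with $m=n_i+n_j$,
\begin{align*}
P_{ij}&=\sigma_{ij}\,m\,n_in_j+w\,n_j(n_j-1)+w^{-1}n_i(n_i-1)\\
&=(m-1)\left(w(n_i+1)n_j+w^{-1}n_i(n_j+1)\right)-2m\,n_in_j .
\end{align*}
Now fix all the other occupation numbers. Then $m$ is fixed, and $n_i\in\{0,\dots,m\}$ has weight proportional to $w^{n_i}$. Shifting the summation variable by one shows that $w(n_i+1)n_j$ has the same average as $n_i(n_j+1)$, and $w^{-1}n_i(n_j+1)$ the same as $(n_i+1)n_j$. Consequently
$$
[P_{ij}]_x=[m(m-1)-2n_in_j]_x,\qquad [Q_{ij}]_x=[m(m-1)-4n_in_j]_x .
$$
With uniform weights, $n_in_j$ has average $m(m-1)/6$. The actual weight, symmetrized under $n_i\leftrightarrow n_j$, is proportional to $\cosh\big((n_i-n_j)x_{ij}/2\big)$. This increases with $|n_i-n_j|$, while $n_in_j$ decreases. Chebyshev's sum inequality therefore gives $[6n_in_j]_x\le[m(m-1)]_x$, which implies
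$$
0\le[P_{ij}]_x\le2[Q_{ij}]_x .
$$
Since $\sigma_{ij}\ge x_{ij}^2$, equation (\ref{pairs}) yields (\ref{key}). This completes the proof of (\ref{ricineq}).

\medskip
To integrate these inequalities we use a comparison principle. Let $q_1,q_2$ be continuous for $\lambda\ge0$ and smooth for $\lambda>0$, with $1+q_1(0)+q_2(0)>0$. The factor $J=\exp\int_1^\lambda(1+q_1+q_2)\,d\lambda'/\lambda'$ tends to zero as $\lambda\to0$, and
$$
\lambda\partial_\lambda\big(J(q_1-q_2)\big)=J\,\big(\Ric[q_1]-\Ric[q_2]\big).
$$
So $\Ric[q_1]\ge\Ric[q_2]$ for all $\lambda>0$ implies $q_1\ge q_2$, and a strict inequality stays strict. Applied to (\ref{riceq}) and (\ref{ricineq}), this proves (\ref{sandwich}).

We apply the same principle to three explicit functions. First, $\Ric[kA]>k^2A^2$, because $A$ is positive and increasing. Second, let
$$
\theta=\frac{\kappa^2}{1+\kappa^2},\qquad c=\frac{3+\theta}{4}.
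$$
The function $c$ increases with $\lambda$, from $c(0)=3/4$ towards $1$. Since $\lambda\partial_\lambda A=(1+\theta)A/2$,
$$
\Ric[A-c]=A^2-\lambda\partial_\lambda c-c(1-c)<A^2 .
$$
These two comparisons give
\begin{equation}
k(A-c)<k\,q_\Box(\lambda,N/k)\le q_{S_k}\le q_\Box(k^2\lambda,N)<kA .
\label{chain}
\end{equation}
Dividing by $kA$ we obtain (\ref{error}); its last step holds because $(3+4\kappa^2)(1+\kappa^2)^{-3/2}$ decreases with $\kappa$.

Third, as $N\to\infty$ the series (\ref{fund}) converges, locally uniformly in complex $\lambda$, to $2I_1(\sqrt\lambda)/\sqrt\lambda$. Thus $q_\Box$ tends to
$$
q_0=\frac{\sqrt\lambda}{2}\,\frac{I_2(\sqrt\lambda)}{I_1(\sqrt\lambda)},\qquad \Ric[q_0]=\frac\lambda4 .
$$
The function $q_0$ is positive and increasing, since $2I_1(\sqrt\lambda)/\sqrt\lambda$ is a power series in $\lambda$ with positive coefficients. With $\gamma=\sqrt{1+\kappa^2}>1$ we have $A^2=\gamma^2\Ric[q_0]$ and $\lambda\partial_\lambda\gamma=(\gamma^2-1)/2\gamma$, so
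$$
A^2-\Ric[\gamma q_0]=(\gamma-1)\left(\gamma\,\lambda\partial_\lambda q_0+\Big(\gamma-\frac{\gamma+1}{2\gamma}\Big)q_0\right)>0 .
$$
Hence $q_{S_k}>k\gamma q_0=kA\,I_2/I_1$, which completes the proof of (\ref{main}). The limit $q_\Box\to q_0$ shows that this bound is optimal.

\medskip
We turn to the exponential estimate (\ref{expo}). The plan is to compare first the vevs of the symmetric and the wound loop, and then their derivatives. Note that $\delta=a(k)-a(0)$. For real $m\ge0$ define
$$
\omega(m)=e^{\psi(m)}=\av{\Tr e^{mX}}_0=N\,W_\Box(m^2\lambda,N),\qquad \Phi(m)=\int_0^ma(t)\,dt .
$$
The function $\psi$ is convex, and $m\psi'(m)=2q_\Box(m^2\lambda,N)$. Equations (\ref{riceq}) and (\ref{chain}), for $k=1$ and coupling $m^2\lambda$, become
\begin{equation}
\psi''+\Big(\psi'+\frac{3}{2m}\Big)^2=a^2+\frac{9}{4m^2},\qquad
a-\frac{3}{2m}-\frac{g^2m}{2a^2}<\psi'<a,
\label{psi}
\end{equation}
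where $a=a(m)$. We need three consequences. First, $gm<a$ gives $\psi'>a-2/m$, so for $1\le M\le k$
\begin{equation}
\frac{\omega(M)}{\omega(k)}\le\Big(\frac kM\Big)^2e^{\Phi(M)-\Phi(k)} .
\label{ratio}
\end{equation}
Second, apply $z^2\ge2az-a^2$ to $z=\psi'+3/2m$. Since $g^2m^2/a(m)\le2(a(m)-a(0))$, we find for $m\le k$
\begin{equation}
m^2\psi''(m)\le\frac{g^2m^3}{a(m)}+\frac94\le2k\delta+\frac94 .
\label{second}
\end{equation}
Third, $\psi''\ge0$ and $a\ge\sqrt\lambda$ give $\psi'\le a-\frac{3}{2m}+\frac{9}{8m^2\sqrt\lambda}$. Use this for $2/\sqrt\lambda<m<1$, a range that is empty if $\lambda\le4$, and use $\psi'<a$ elsewhere. In either case, for $m\ge1$,
\begin{equation}
\omega(m)\le e^{9/16}N\Big(\frac\lambda4\Big)^{-3/4}e^{\Phi(m)}\le\frac{k}{\sqrt\delta}\,e^{\Phi(m)} .
\label{abs}
\end{equation}
In the last step we used $e^{9/16}<2$ and $\delta\le g^2k^2/(2\sqrt\lambda)$, which is equivalent to $N(\lambda/4)^{-3/4}\le k/(2\sqrt\delta)$.

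Group the terms of $h_k$ according to the partition of $k$ formed by the nonzero $n_i$. The one-part partition contributes $\omega(k)$ to $\av{h_k}_0$. In general, remove one largest part $M$, and let $c_m$ be the number of remaining parts equal to $m$. The $c_m$ determine the partition, they vanish for $m>k/2$, and $j=\sum_mmc_m=k-M$.

The eigenvalue correlation functions of the Gaussian model are determinants of the positive semidefinite Hermite kernel \cite{Mehta}. By Hadamard's inequality, each is at most the product of the one-point densities. The partition therefore contributes at most
$$
\omega(M)\prod_m\frac{\omega(m)^{c_m}}{c_m!}
$$
to $\av{h_k}_0$. To estimate this, note that $\Phi(m)/m$ is increasing, so
$$
\Phi(k)-\Phi(M)-\sum_mc_m\Phi(m)\ge\frac jk\Big(\Phi(k)-2\Phi(k/2)\Big)
=\frac jk\int_0^{k/2}t\,\big(a'(t)+a'(k-t)\big)dt\ge\frac{j\delta}{4}.
$$
The last step is Chebyshev's inequality: $a'$ is concave, so both factors of the integrand increase on $[0,k/2]$. Also $(k/M)^2\le(1+j)^2\le4^j$. By (\ref{ratio}) and (\ref{abs}), the contribution is then at most
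$$
\omega(k)\prod_m\frac{1}{c_m!}\Big(\frac{k\,\epsilon^m}{\sqrt\delta}\Big)^{c_m},\qquad \epsilon=4e^{-\delta/4}.
$$
Summing freely over all $c_m\ge0$ we get, whenever $\epsilon<1$,
\begin{equation}
0\le L(\lambda)\equiv\log\frac{\av{h_k}_0}{\omega(k)}\le\frac{k}{\sqrt\delta}\,\frac{\epsilon}{1-\epsilon}.
\label{L}
\end{equation}

To pass to derivatives, let $\phi(s)=\log\av{h_k(e^{sx})}_0=\psi(ks)+L(s^2\lambda)$, which is convex in $s$. For $0<\eta<1$, convexity and $L(\lambda)\ge0$ give
$$
\eta\,\phi'(1)\ge\phi(1)-\phi(1-\eta)\ge\psi(k)-\psi(k-k\eta)-L\big((1-\eta)^2\lambda\big).
$$
Taylor's formula for $\psi$ and (\ref{second}) then yield
\begin{equation}
2\big(q_\Box(k^2\lambda,N)-q_{S_k}\big)=k\psi'(k)-\phi'(1)
\le\frac\eta2\,\frac{2k\delta+9/4}{(1-\eta)^2}+\frac{L\big((1-\eta)^2\lambda\big)}{\eta}.
\label{taylor}
\end{equation}
Suppose that $\delta\ge16$, and choose $\eta=2e^{-\delta/10}/\delta<0.026$. The first term on the right is at most $\frac52ke^{-\delta/10}$. The definition of $\delta$ shows that its value at coupling $(1-\eta)^2\lambda$ is at least $(1-\eta)^3\delta\ge\delta-\frac54$. At that coupling $\epsilon<5.5\,e^{-\delta/4}<0.11$, and (\ref{L}) gives $L\le2ke^{-\delta/4}$. So the right side of (\ref{taylor}) is at most
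$$
\Big(\frac52+\delta e^{-\delta/20}\Big)ke^{-\delta/10}\le\Big(\frac52+\frac{20}{e}\Big)ke^{-\delta/10}<10\,ke^{-\delta/10}.
$$
If instead $\delta<16$, then (\ref{chain}) gives $q_\Box(k^2\lambda,N)-q_{S_k}<k<5ke^{-\delta/10}$, because $e^{1.6}<5$. This proves (\ref{expo}).

\medskip
It remains to prove (\ref{rows}). Let $n$ be any weight of $R$, and $a_i=a(n_i)$. Use $2a_ix_i\le x_i^2+a_i^2$ and (\ref{sd1}), dropping the negative terms $-3g$ and $-6/x_{ij}^2$:
$$
\av H_n<\sum_in_ia_i+2g^2\sum_{i<j}n_in_j\Big(\frac1{a_i}-\frac1{a_j}\Big)\Av{\frac{1}{x_{ij}}}_n .
$$
Symmetrizing under $x_i\leftrightarrow x_j$ turns $\av{1/x_{ij}}_n$ into the integral of $\sinh\big((n_i-n_j)x_{ij}/2\big)/x_{ij}$ against a positive weight. It thus has the sign of $n_i-n_j$, while $1/a_i-1/a_j$ has the opposite sign. Therefore $\av H_n<\sum_in_ia(n_i)$.

This last expression is a symmetric convex function of $n$ for $n_i\ge0$. Every weight lies in the convex hull of the permutations of the highest weight $(k_1,\dots,k_N)$, so the expression is at most $\sum_ik_ia(k_i)$. Averaging over $n$, we arrive at
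$$
f_R=\frac{\av H}{16\pi^2}<\sum_i\frac{k_i\,a(k_i)}{16\pi^2}=\sum_if_{D3}(k_i).
$$

\section{Acknowledgements}

Several tools above are borrowed. Differential equations for the Laplace transform of the Gaussian eigenvalue density, equivalent to (\ref{riceq}), are well known in random matrix theory \cite{HT,Ledoux}. The representation (\ref{coherent}) is classical; see for example \cite{BTT}. Reducing triple sums to pair sums by expanding a square is in the spirit of the proof of Hilbert's inequality in \cite{MV}. The estimate leading to (\ref{L}) parallels that of Corwin and Ghosal \cite{CG} for moments of the KPZ equation, which Borodin and Gorin \cite{BG} identified with averages of $h_k$ over the Airy point process.

\begin{thebibliography}{99}
\bibitem{DF} N. Drukker and B. Fiol, \emph{All-genus calculation of Wilson loops using D-branes}, hep-th/0501109.
\bibitem{GP} J. Gomis and F. Passerini, \emph{Holographic Wilson loops}, hep-th/0604007; \emph{Wilson loops as D3-branes}, hep-th/0612022.
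\bibitem{FGL1} B. Fiol, B. Garolera and A. Lewkowycz, \emph{Gluonic fields of a static particle to all orders in 1/N}, arXiv:1112.2345.
\bibitem{FGL2} B. Fiol, B. Garolera and A. Lewkowycz, \emph{Exact results for static and radiative fields of a quark in ${\cal N}=4$ super Yang-Mills}, arXiv:1202.5292.
\bibitem{CHMS} D. Correa, J. Henn, J. Maldacena and A. Sever, \emph{An exact formula for the radiation of a moving quark in ${\cal N}=4$ super Yang Mills}, arXiv:1202.4455.
\bibitem{FGT} B. Fiol, B. Garolera and G. Torrents, \emph{Probing ${\cal N}=2$ superconformal field theories with localization}, arXiv:1511.00616, section 3.2.
\bibitem{ESZ} J. K. Erickson, G. W. Semenoff and K. Zarembo, \emph{Wilson loops in ${\cal N}=4$ supersymmetric Yang-Mills theory}, hep-th/0003055.
\bibitem{DG} N. Drukker and D. J. Gross, \emph{An exact prediction of ${\cal N}=4$ SUSYM theory for string theory}, hep-th/0010274.
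\bibitem{Pestun} V. Pestun, \emph{Localization of gauge theory on a four-sphere and supersymmetric Wilson loops}, arXiv:0712.2824.
\bibitem{FT} B. Fiol and G. Torrents, \emph{Exact results for Wilson loops in arbitrary representations}, arXiv:1311.2058.
\bibitem{Morozov} A. Morozov, \emph{Averages of exponentials from the point of view of superintegrability}, arXiv:2601.20213.
\bibitem{HK} S. A. Hartnoll and S. P. Kumar, \emph{Higher rank Wilson loops from a matrix model}, hep-th/0605027.
\bibitem{Yam} S. Yamaguchi, \emph{Semi-classical open string corrections and symmetric Wilson loops}, hep-th/0701052.
\bibitem{CL} X. Chen-Lin, \emph{Symmetric Wilson loops beyond leading order}, arXiv:1610.02914.
\bibitem{CMZ} L. Chen, V. Mishnyakov and K. Zarembo, \emph{Giant Wilson loops from Fredholm determinants}, arXiv:2610.20493.
\bibitem{Mehta} M. L. Mehta, \emph{Random Matrices}, 3rd edition, Elsevier (2004).
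\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, \emph{Random matrices with complex Gaussian entries}, Expo. Math. 21 (2003) 293.
\bibitem{Ledoux} M. Ledoux, \emph{Differential operators and spectral distributions of invariant ensembles from the classical orthogonal polynomials. The continuous case}, Electron. J. Probab. 9 (2004) 177.
\bibitem{BTT} S. Brazitikos, C. Tang and T. Tkocz, \emph{Moments of sums of exponentials, beyond CHS}, arXiv:2602.03058.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974) 73.
\bibitem{CG} I. Corwin and P. Ghosal, \emph{KPZ equation tails for general initial data}, arXiv:1810.07129.
\bibitem{BG} A. Borodin and V. Gorin, \emph{Moments match between the KPZ equation and the Airy point process}, arXiv:1608.01557.
\end{thebibliography}

\end{document}
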